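\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ddb}{\partial\bar\partial}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\title[A short proof of the rigidity of CR-immersions]
{A short proof of the rigidity of CR-immersions into spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebenfelt, Huang and Zaitsev proved that a smooth CR-immersion of a
connected CR-hypersurface of dimension $2n+1$ into the unit sphere of
$\C^{n+d+1}$ is unique up to automorphisms of the sphere when $d<n/2$.
We give an elementary proof of this theorem and of its refinement for
degenerate immersions. Two immersions induce two defining functions of
the hypersurface, and the main observation is that the logarithm of
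their quotient is pluriharmonic on the formal Segre variety of each
point. Neither Chern--Moser theory nor finite jet determination is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\C^{n+d+1}$ be an irreducible analytic variety of
codimension $d$. Where $X$ is smooth and crosses the unit sphere $\Sp$
transversally, it cuts out a CR-manifold $M$ of hypersurface type
(a {\em CR-hypersurface}) of dimension $2n+1$. The problem of recovering
$X$ from the local CR geometry of $M$ leads to the following question.
\medskip

\noindent (Q) {\em Must two CR-immersions of a connected CR-hypersurface
into $\Sp$ differ by an automorphism of $\Sp$?}
\medskip

Some bound on the codimension is needed, even when $M$ is a sphere.

\begin{Ex}\label{ex-whitney}
The maps $(z,w)\mapsto(z,w,0)$ and $(z,w)\mapsto(z,zw,w^2)$ both immerse
the unit sphere of $\C^n\times\C$ into that of $\C^{2n+1}$, so that $d=n$.
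The image of the first lies in a complex hyperplane, while the image of
the second (the Whitney map) does not. Automorphisms of $\Sp$ are linear
fractional, so none of them carries one map to the other.
\end{Ex}

For locally spherical $M$ and $d<n$ the answer is affirmative, by work of
Webster \cite{We}, Cima--Suffridge \cite{CS} and Faran \cite{Fa}; see also
Huang \cite{Hu}. For arbitrary $M$, the following theorem is the main
result of Ebenfelt, Huang and Zaitsev \cite[Theorem 1.2]{EHZ1}. Its case
$d=1$ goes back to \cite{We}. Throughout, smooth means $C^\infty$.

\begin{Thm}\label{thm-main}
Let $f$ and $\tilde f$ be smooth CR-immersions of a connected smooth
CR-hypersurface $M$ of dimension $2n+1$ into the unit sphere
$\Sp\subset\C^{n+d+1}$. If $d<n/2$, then $\tilde f=\phi\circ f$ for some
CR-automorphism $\phi$ of $\Sp$.
\end{Thm}

We know of two earlier methods of proof. In \cite{EHZ1}, the Webster and
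Chern--Moser connections yield a Gauss equation. An induction on its
covariant derivatives determines the Maurer--Cartan forms of an adapted
frame, and degenerate immersions require a separate reduction of the
codimension. This method was carried over to hyperquadrics in
\cite{BEH,ES}. The second proof, in \cite{EHZ2}, rests on a unique
solvability theorem for the Chern--Moser operator. It gives equality of
Taylor series, and the passage to smooth maps relies on the finite jet
determination theorem of Ebenfelt and Lamel \cite{EL}.

The purpose of this paper is to give a proof that needs none of these
tools. Like both earlier proofs, it uses an algebraic lemma of Huang
\cite{Hu}, and we prove the required case of that lemma in a few lines.
The only results quoted from CR geometry are two textbook properties of
CR-functions, stated in \S\ref{sec-prelim}.

\section{Further results}\label{sec-further}

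Let $f\colon M\to\Sp$ be a smooth CR-immersion. For $p\in M$, let
$E(p)\subset\C^{n+d+1}$ be the span of $f(p)$ and of all vectors
$(X_1\cdots X_kf)(p)$, where $k\ge1$ and the $X_i$ are $(1,0)$ vector
fields on $M$. The {\em degeneracy} of $f$ is
\[
s:=\min_{p\in M}\operatorname{codim}E(p).
\]
This is the degeneracy of \cite[\S2]{EHZ1}, which follows Lamel \cite{La};
the spaces $E_k(p)$ used there increase to the complex conjugate of
$E(p)$. We shall prove the following statement.

\begin{Thm}\label{thm-general}
Let $f$ and $\tilde f$ be smooth CR-immersions of a connected smooth
CR-hypersurface $M$ of dimension $2n+1$ into the unit sphere
$\Sp\subset\C^{n+d+1}$, with degeneracies $s$ and $\tilde s$. If
\begin{equation}\label{eq-bound}
(d-s)+(d-\tilde s)<n,
\end{equation}
then $\tilde f=\phi\circ f$ for some linear fractional automorphism
$\phi$ of $\Sp$.
\end{Thm}

Since $s,\tilde s\ge0$, this implies Theorem~\ref{thm-main}. The case
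$s=\tilde s$ is the more general rigidity theorem
\cite[Theorem 2.1]{EHZ1}. By including one sphere linearly in another, one
also recovers the result of \cite{EHZ2} for two smooth immersions into
spheres whose codimensions have sum less than $n$. (That paper treats
formal maps and indefinite signature as well, which we do not.)
Example~\ref{ex-whitney} shows that equality cannot be allowed in
\eqref{eq-bound}.

Here is the plan of the proof. In \S\ref{sec-prelim} we realize $M$ locally
in $\C^{n+1}$, extend the two maps, and write
\[
|\tilde f|^2-1=e^u\,(|f|^2-1).
\]
On the Segre variety $Q_p=\{\langle f,f(p)\rangle=1\}$ of a point $p\in M$,
this becomes an identity between Euclidean distances,
\[
|\tilde f-\tilde f(p)|^2=e^u\,|f-f(p)|^2.
\]
In \S\ref{sec-segre} we deduce that $u$ is pluriharmonic on $Q_p$. This is
the only place where \eqref{eq-bound} is used. In \S\ref{sec-quotient} we
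let $p$ vary and find that $u$ is pluriharmonic to infinite order along
$M$. The factor $e^u$ can then be absorbed into homogeneous coordinates
for $f$, and linear algebra produces $\phi$ in \S\ref{sec-proof}.

Several ingredients have precedents. It is classical that a map into a
sphere sends Segre varieties into hyperplanes; see \cite{Fa}, and
\cite{Za} for nonspherical sources. For maps between spheres, the
tangential complex Hessian of $u$ is, up to sign, the Hermitian part of
the CR Ahlfors derivative of Lamel and Son \cite{LS}. For maps between
hyperquadrics its vanishing characterizes isometric embeddings, by a
theorem of Huang, Lu, Tang and Xiao \cite{HLTX} as reformulated by Reiter
and Son \cite{RS}. This is the closest analogue we know of
Proposition~\ref{pro-flat}. The integration of $\partial u$ in
\S\ref{sec-quotient} is standard in the theory of CR-pluriharmonic
functions (cf.\ \cite{Lee}), and \S\ref{sec-proof} is a smooth version of
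Calabi's rigidity argument \cite{Ca}. What appears to be new is the
reduction of rigidity to Proposition~\ref{pro-segre}.

\section{Preliminaries}\label{sec-prelim}

Let $M\subset\C^{n+1}$ be a smooth real hypersurface. A smooth function or
form defined near $M$ is {\em flat} if it vanishes on $M$ together with all
its derivatives. A smooth function $h$ is {\em almost holomorphic} if
$\bar\partial h$ is flat. Its Taylor series at each point of $M$ is then
holomorphic, i.e.\ free of the conjugate variables. We use the following
standard facts (see \cite{BER,Bo}).
\begin{enumerate}
\item[(A)] Every smooth CR-function on $M$ is locally the restriction of
an almost holomorphic function.
\item[(B)] If $M$ is connected and strictly pseudoconvex, and $n\ge1$, then
a smooth CR-function vanishing on a nonempty open subset of $M$ vanishes
identically.
\end{enumerate}
Fact (B) is the usual consequence of Lewy's extension theorem and boundary
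uniqueness for holomorphic functions.

Now let $M$, $f$, $\tilde f$ be as in Theorem~\ref{thm-general}. We have
$s,\tilde s\le d$, and hence $n\ge1$. For $p\in M$, the space $f_*T_pM$ is
the sum of a complex $n$-plane and a real line, so its complex span has
dimension $n+1$. Composing $f$ with a linear projection onto this span
identifies a neighborhood of $p$ in $M$ with a real hypersurface in
$\C^{n+1}$. Until the last paragraph of \S\ref{sec-proof}, we replace $M$
by such a neighborhood, which we shrink when convenient.

Extend $f$ and $\tilde f$ almost holomorphically by (A), and put
\[
\rho:=|f|^2-1,\qquad \tilde\rho:=|\tilde f|^2-1.
\]
If $\sigma$ is a defining function of $M$, then $\rho=c\sigma$ and
$\tilde\rho=\tilde c\sigma$ with smooth real $c$ and $\tilde c$. For every
nonzero $X\in T^{1,0}M$ we have
\[
0<|Xf|^2=\ddb\rho(X,\bar X)=c\,\ddb\sigma(X,\bar X),
\]
and likewise for $\tilde f$. Hence $M$ is strictly pseudoconvex, and $c$
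and $\tilde c$ are nonzero and of the same sign on $M$. Thus $\rho$ is a
defining function of $M$, and there is a smooth real function $u$ near $M$
with
\begin{equation}\label{eq-u}
\tilde\rho=e^u\rho.
\end{equation}

For formal power series, $O(k)$ denotes terms of total degree at least $k$.
The monomial $z^\alpha\bar z^\beta$ has {\em bidegree} $(|\alpha|,|\beta|)$,
and it is {\em mixed} if both entries are positive. A real series is
{\em pluriharmonic} if it has no mixed terms.

\section{Restriction to Segre varieties}\label{sec-segre}

We need two algebraic lemmas. The first is the polynomial case of
\cite[Lemma 3.2]{Hu}.

\begin{Lem}\label{lem-huang}
Let $P(z,\zeta)$ be a polynomial on $\C^n\times\C^n$, homogeneous in $z$.
Suppose that
\[
P(z,\zeta)\sum_{j=1}^nz_j\zeta_j=\sum_{i=1}^mA_i(z)B_i(\zeta)
\]
with polynomials $A_i$, $B_i$ and $m<n$. Then $P=0$.
\end{Lem}

\begin{proof}
The left side $R(z,\zeta)$ is homogeneous in $z$ of some degree $k\ge1$.
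Suppose that $R(z^0,\cdot)\not\equiv0$ for some $z^0$. The nonempty set
$Y:=\{z: A_i(z)=A_i(z^0)\text{ for all }i\}$ is defined by fewer than $n$
equations, so it is infinite. For $z\in Y$ we have
$R(z,\cdot)=R(z^0,\cdot)$. Thus $\sum z_j\zeta_j$ is a linear factor of a
fixed nonzero polynomial in $\zeta$, and $Y$ lies in finitely many lines
through $0$. Each line contains at most $k$ points of $Y$, because
$R(tz,\cdot)=t^kR(z,\cdot)$. So $Y$ is finite, a contradiction.
\end{proof}

\begin{Lem}\label{lem-dist}
Let $a(z)=O(2)$ and $g(z)$ be holomorphic formal series in $z\in\C^n$, with
values in $\C^r$ and $\C^{n+\tilde r}$ respectively, where $r+\tilde r<n$.
If $v(z,\bar z)$ is a real formal series with
\begin{equation}\label{eq-dist}
|g|^2=e^v\,(|z|^2+|a|^2),
\end{equation}
then $v$ is pluriharmonic.
\end{Lem}

\begin{proof}
Write the unmixed part of $v$ as $h+\bar h$ with $h$ holomorphic. Replacing
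$g$ by $e^{-h}g$, we may assume that $v$ has only mixed terms, and we must
show that $v=0$.

The right side of \eqref{eq-dist} is now $|z|^2$ plus terms of bidegree
$(j,k)$ with $j,k\ge2$. Hence $g(0)=0$ and the linear part of $g$ is an
isometry. After a unitary transformation, $g=(z+c,b)$ with $b,c=O(2)$,
where $b$ has $\tilde r$ components. The terms of \eqref{eq-dist} linear in
$\bar z$ give $\sum c_i(z)\bar z_i=0$, so $c=0$. Therefore
\begin{equation}\label{eq-ab}
(e^v-1)(|z|^2+|a|^2)=|b|^2-|a|^2.
\end{equation}
If $v\ne0$, let $P$ be a nonzero bihomogeneous component of $v$ of least
total degree, say of bidegree $(j,k)$. In bidegree $(j+1,k+1)$, the left
side of \eqref{eq-ab} is $P|z|^2$, and the right side is a sum of
$r+\tilde r<n$ products $A_i(z)B_i(\bar z)$. This contradicts
Lemma~\ref{lem-huang}.
\end{proof}

We return to the setting of \S\ref{sec-prelim} and fix $p\in M$. Composing
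$f$ and $\tilde f$ with unitary maps does not change $\rho$, $\tilde\rho$
or $u$. In studying $u$ near $p$ we may therefore assume that
$f(p)=\tilde f(p)=(0,\dots,0,1)$ and that
$f_*T^{1,0}_pM=\C^n\times\{0\}$. Name the components as follows:
\[
f=(z,a,1+w)\in\C^n\times\C^d\times\C,\qquad
\tilde f=(g,1+\tilde w)\in\C^{n+d}\times\C.
\]
Then
\begin{equation}\label{eq-rho}
\rho=w+\bar w+|w|^2+|z|^2+|a|^2,\qquad
\tilde\rho=\tilde w+\overline{\tilde w}+|\tilde w|^2+|g|^2.
\end{equation}
At $p$ we have $dw=\partial\rho\ne0$. On its kernel $T^{1,0}_pM$, the map
$dz$ is an isomorphism and $da$ vanishes. Hence the Taylor series of
$(z,w)$ form a system of formal holomorphic coordinates at $p$. We express
all Taylor series at $p$ in these coordinates. In particular
$a(z,0)=O(2)$.

The formal {\em Segre variety} $Q_p$ is given by $w=0$. For a smooth
function $h$ near $p$, we write $h|_{Q_p}$ for the series in $(z,\bar z)$
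obtained by setting $w=\bar w=0$ in its Taylor series. For instance,
\begin{equation}\label{eq-rhoQ}
\rho|_{Q_p}=|z|^2+|a(z,0)|^2=|z|^2+O(4).
\end{equation}

Let $L_1,\dots,L_n$ be the smooth $(1,0)$ vector fields near $p$ in
$\C^{n+1}$ determined by $L_j\rho=0$ and $L_jz_k=\delta_{jk}$. They are
tangent to $M$. In terms of Taylor series, \eqref{eq-rho} gives
\begin{equation}\label{eq-L}
L_j=\frac{\partial}{\partial z_j}
-\frac{\rho_{z_j}}{\rho_w}\frac{\partial}{\partial w},
\qquad
\frac{\rho_{z_j}}{\rho_w}\Big|_{Q_p}=\bar z_j+O(2).
\end{equation}

\begin{Pro}\label{pro-segre}
For every $p\in M$, the series $u|_{Q_p}$ is pluriharmonic.
\end{Pro}

\begin{proof}
Set $\bar z=\bar w=0$ in the Taylor series of \eqref{eq-u}. By
\eqref{eq-rho} we obtain $\tilde w=e^{u(z,w,0,0)}w$, so
$\tilde w|_{Q_p}=0$. The restriction of \eqref{eq-u} to $Q_p$ therefore
reads
\[
|g(z,0)|^2=e^{u|_{Q_p}}\bigl(|z|^2+|a(z,0)|^2\bigr).
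\]
If $2d<n$, as in Theorem~\ref{thm-main}, then Lemma~\ref{lem-dist} with
$r=\tilde r=d$ finishes the proof.

Under the weaker hypothesis \eqref{eq-bound}, note that $\rho_{z_j}$
vanishes when $\bar z=\bar w=0$. By \eqref{eq-L}, every series $h$ satisfies
$(L_jh)(z,w,0,0)=h_{z_j}(z,w,0,0)$. Hence the Taylor coefficients of
$f|_{Q_p}=(z,a(z,0),1)$ are the vectors $(L^\alpha f)(p)/\alpha!$. They lie
in $E(p)$, which has dimension at most $n+1+d-s$. It follows that the
coefficients of $a(z,0)$ span a space of dimension at most $d-s$. The same
reasoning for $\tilde f|_{Q_p}=(g(z,0),1)$ shows that the coefficients of
$g(z,0)$ span a space of dimension at most $n+d-\tilde s$. Choosing
orthonormal bases, we can apply Lemma~\ref{lem-dist} with $r=d-s$ and
$\tilde r=d-\tilde s$.
\end{proof}

\section{The quotient of the defining functions}\label{sec-quotient}

We now use the fact that Proposition~\ref{pro-segre} holds at all points
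of $M$ to control $u$ in the remaining direction.

\begin{Pro}\label{pro-flat}
Near any point of $M$ there is an almost holomorphic function $\chi$ such
that $u-\chi-\bar\chi$ is flat.
\end{Pro}

\begin{proof}
We first show that the pullback of $\ddb u$ to $M$ vanishes. In the
coordinates attached to a point $p\in M$, Proposition~\ref{pro-segre} says
that $u_{z_j\bar z_k}|_{Q_p}=0$ for all $j,k$. In particular
$\ddb u(X,\bar X)=0$ for $X\in T^{1,0}_pM$, and this holds at every point
of $M$.

Now fix $p$. The function $\ddb u(L_j,\bar L_j)$ vanishes on $M$ near $p$,
so it is a smooth multiple of $\rho$. By \eqref{eq-rhoQ}, its restriction
to $Q_p$ is $O(2)$. On the other hand, \eqref{eq-L} and
$u_{z_j\bar z_j}|_{Q_p}=0$ give
\[
\ddb u(L_j,\bar L_j)|_{Q_p}
=-u_{z_j\bar w}(0)\,z_j-u_{w\bar z_j}(0)\,\bar z_j+O(2).
\]
Thus $u_{z_j\bar w}(0)=u_{w\bar z_j}(0)=0$, and at $p$ we have
$\ddb u=u_{w\bar w}(0)\,dw\wedge d\bar w$. This form vanishes on $T_pM$,
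where $dw+d\bar w=d\rho=0$.

It follows that the pullback of $\partial u$ to $M$ is closed. Locally it
equals $d\chi$ for a smooth function $\chi$ on $M$, and $\chi$ is CR because
$\partial u$ annihilates $T^{0,1}M$. Since $d(u-\chi-\bar\chi)=0$ on $M$, we
may add a constant to $\chi$ so that $u=\chi+\bar\chi$ on $M$. Extend
$\chi$ almost holomorphically by (A), and put $v:=u-\chi-\bar\chi$. Then
$v$ is divisible by $\rho$, and $v|_{Q_p}$ is pluriharmonic for every
$p\in M$.

Suppose that $v=c\rho^k$ with $c$ smooth and $k\ge1$. By \eqref{eq-rhoQ},
\[
v|_{Q_p}=c(p)\,|z|^{2k}+O(2k+1).
\]
This series has no mixed terms, so $c(p)=0$. As $p$ is arbitrary, $c$ is
divisible by $\rho$. By induction $v$ is divisible by every power of
$\rho$, and so it is flat.
\end{proof}

\section{Osculating spaces and proof of Theorem~\ref{thm-general}}
\label{sec-proof}

Put $N:=n+d+1$, and equip $\C^{N+1}$ with the Hermitian form
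\[
[x,y]:=-x_0\bar y_0+x_1\bar y_1+\dots+x_N\bar y_N.
\]
The map $\xi\mapsto\C\cdot(1,\xi)$ identifies $\Sp$ with the set of null
lines. Every linear isometry of this form therefore induces a linear
fractional automorphism of $\Sp$.

\begin{proof}[Proof of Theorem~{\rm\ref{thm-general}}]
With $\chi$ as in Proposition~\ref{pro-flat}, consider the almost
holomorphic maps
\[
F:=e^\chi\,(1,f),\qquad G:=(1,\tilde f).
\]
The function $[F,F]-[G,G]=(e^{\chi+\bar\chi}-e^u)\rho$ is flat. Applying
$\partial^\alpha\bar\partial^\beta$ in the standard coordinates of
$\C^{n+1}$, we obtain, for all multi-indices $\alpha$ and $\beta$,
\begin{equation}\label{eq-gram}
[\partial^\alpha F,\partial^\beta F]=[\partial^\alpha G,\partial^\beta G]
\quad\text{on }M.
\end{equation}

For $p\in M$, let $V_p\subset\C^{N+1}\oplus\C^{N+1}$ be the span of the
vectors $\partial^\alpha(F,G)(p)$, $|\alpha|\ge0$. Choose a point where
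$\dim V_p$ is maximal. On a connected neighborhood $U\subset M$ of that
point, finitely many of the maps $\partial^\alpha(F,G)$ form a basis of
$V_p$. Since $F$ and $G$ are almost holomorphic, all first derivatives of
these maps at $p\in U$ lie in $V_p$. The map $p\mapsto V_p$ from $U$ to the
Grassmannian thus has zero differential, so $V_p=V$ is constant on $U$.
By \eqref{eq-gram},
\begin{equation}\label{eq-iso}
[x,x']=[y,y']\quad\text{for all }(x,y),(x',y')\in V.
\end{equation}

Take $p,q\in U$ with $f(p)\ne f(q)$. The null vectors $F(p)$ and $F(q)$ are
not orthogonal, so their span contains a vector of negative square. Hence
there is $(\xi,\eta)\in V$ with $[\xi,\xi]=[\eta,\eta]<0$. The form is
positive definite on $\xi^\perp$ and on $\eta^\perp$. If $(0,y)\in V$, then
$y$ is a null vector in $\eta^\perp$ by \eqref{eq-iso}, and so $y=0$. Thus
$V$ is the graph of a linear map $T$, defined on a subspace $W\ni\xi$, which
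preserves the form and sends $\xi$ to $\eta$. Its restriction
$W\cap\xi^\perp\to\eta^\perp$ extends to a unitary map
$\xi^\perp\to\eta^\perp$. This extends $T$ to an isometry of $\C^{N+1}$.
Since $G=TF$ on $U$, the automorphism $\phi$ induced by $T$ satisfies
$\tilde f=\phi\circ f$ on $U$.

Finally, we return to the original connected manifold $M$. By
\S\ref{sec-prelim} it is locally a strictly pseudoconvex hypersurface in
$\C^{n+1}$. The components of $\tilde f-\phi\circ f$ are smooth CR-functions
on $M$. The interior of their common zero set contains $U$ and is closed by
(B), so it is all of $M$. This proves Theorem~\ref{thm-general}, and with it
Theorem~\ref{thm-main}.
\end{proof}

\begin{thebibliography}{HLTX}

\bibitem[BEH]{BEH} M. S. Baouendi, P. Ebenfelt and X. Huang,
{\em Super-rigidity for CR embeddings of real hypersurfaces into
hyperquadrics}, arXiv:0711.4647.

\bibitem[BER]{BER} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild,
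{\em Real Submanifolds in Complex Space and Their Mappings},
Princeton Math. Series 47, Princeton Univ. Press, 1999.

\bibitem[Bo]{Bo} A. Boggess,
{\em CR Manifolds and the Tangential Cauchy--Riemann Complex},
CRC Press, 1991.

\bibitem[Ca]{Ca} E. Calabi,
{\em Isometric imbedding of complex manifolds},
Ann. of Math. (2) {\bf 58} (1953), 1--23.

\bibitem[CS]{CS} J. A. Cima and T. J. Suffridge,
{\em A reflection principle with applications to proper holomorphic
mappings}, Math. Ann. {\bf 265} (1983), 489--500.

\bibitem[EHZ1]{EHZ1} P. Ebenfelt, X. Huang and D. Zaitsev,
{\em Rigidity of CR-immersions into spheres},
Comm. Anal. Geom. {\bf 12} (2004), 631--670.
Theorem numbers refer to arXiv:math/0206152.

\bibitem[EHZ2]{EHZ2} P. Ebenfelt, X. Huang and D. Zaitsev,
{\em The equivalence problem and rigidity for hypersurfaces embedded into
hyperquadrics}, Amer. J. Math. {\bf 127} (2005), 169--191.

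\bibitem[EL]{EL} P. Ebenfelt and B. Lamel,
{\em Finite jet determination of CR embeddings},
J. Geom. Anal. {\bf 14} (2004), 241--265.

\bibitem[ES]{ES} P. Ebenfelt and R. Shroff,
{\em Partial rigidity of CR embeddings of real hypersurfaces into
hyperquadrics with small signature difference}, arXiv:1011.1034.

\bibitem[Fa]{Fa} J. J. Faran,
{\em The linearity of proper holomorphic maps between balls in the low
codimension case}, J. Differential Geom. {\bf 24} (1986), 15--17.

\bibitem[Hu]{Hu} X. Huang,
{\em On a linearity problem for proper holomorphic maps between balls in
complex spaces of different dimensions},
J. Differential Geom. {\bf 51} (1999), 13--33.

\bibitem[HLTX]{HLTX} X. Huang, J. Lu, X. Tang and M. Xiao,
{\em Boundary characterization of holomorphic isometric embeddings between
indefinite hyperbolic spaces}, Adv. Math. {\bf 374} (2020), 107388.

\bibitem[La]{La} B. Lamel,
{\em Holomorphic maps of real submanifolds in complex spaces of different
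dimensions}, Pacific J. Math. {\bf 201} (2001), 357--387.

\bibitem[LS]{LS} B. Lamel and D. N. Son,
{\em The CR Ahlfors derivative and a new invariant for spherically
equivalent CR maps}, arXiv:1907.00834.

\bibitem[Lee]{Lee} J. M. Lee,
{\em Pseudo-Einstein structures on CR manifolds},
Amer. J. Math. {\bf 110} (1988), 157--178.

\bibitem[RS]{RS} M. Reiter and D. N. Son,
{\em On CR maps between hyperquadrics and Winkelmann hypersurfaces},
arXiv:2404.16543.

\bibitem[We]{We} S. M. Webster,
{\em The rigidity of C-R hypersurfaces in a sphere},
Indiana Univ. Math. J. {\bf 28} (1979), 405--416.

\bibitem[Za]{Za} D. Zaitsev,
{\em Obstructions to embeddability into hyperquadrics and explicit
examples}, arXiv:math/0612281.

\end{thebibliography}

\end{document}
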